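\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb,stmaryrd}
\usepackage{enumitem}

\newcommand{\V}{\mathcal{V}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Vect}{\mathbf{Vect}}
\newcommand{\Mod}{\mathbf{Mod}}
\newcommand{\Cppo}{\mathbf{Cppo}}
\newcommand{\Id}{\mathsf{Id}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\ee}{\mathsf{e}}
\newcommand{\mm}{\mathsf{m}}
\newcommand{\jj}{\mathsf{j}}
\newcommand{\ev}{\mathsf{ev}}
\newcommand{\inj}{\mathsf{in}}
\newcommand{\ins}{\mathsf{ins}}
\newcommand{\pr}{\mathsf{pr}}
\newcommand{\ret}{\mathsf{ret}}
\newcommand{\lo}{\multimap}
\newcommand{\eps}{\varepsilon}
\newcommand{\Bool}{\mathbb{B}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\DeclareMathOperator{\colim}{colim}

\begin{document}

\title{Linear Interaction Laws:\\ The Sweedler Dual Is the Dual}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Linear Interaction Laws}
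\institute{}
\maketitle

\begin{abstract}
We determine the greatest comonad interacting with an algebraic effect when values and states are treated linearly. We work in a class of monoidal closed categories that includes pointed sets, pointed cpos, modules over commutative semirings and Banach spaces. For every monad presented by operations and equations whose arities are sets, the dual functor is already a comonad and is the Sweedler dual. On pointed sets and vector spaces this holds for all accessible strong monads, and no other connected finitary algebraic category in the class has this property. On vector spaces and pointed cpos, the free monad on a signature is recovered exactly from its machines. On vector spaces, the syntactic dual of any session type, with arbitrary messages and nested inductive and coinductive recursion, denotes the dual functor. This answers the question of Katsumata, Rivas and Uustalu about Sweedler duals in a linear setting for session types.
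\end{abstract}

\section{Introduction}

Which machines can run a given effect, and can the effect be recovered from them?

Katsumata, Rivas and Uustalu~\cite{KRU} model computations by a monad $T$, machine behaviors by a comonad $D$, and a protocol between them by an interaction law $TX\times DY\to X\times Y$. The greatest functor interacting with $T$ is its \emph{dual} $T^\circ$, which is given by an end formula. The greatest comonad is its \emph{Sweedler dual} $T^\bullet$, which is specified by a universal property.

In the Cartesian setting, this duality is imperfect in three ways. The dual does not preserve composition, so $T^\circ$ need not be a comonad and $T^\bullet$ must be found separately. Dualizing $T^\bullet$ does not give back $T$, even for binary input. Finally, the dual disagrees with the duality of session types, which exchanges input and output. The paper~\cite{KRU} ends by asking for a way to compute Sweedler duals in a linear setting suited to session types. Since then, Garner~\cite{Gar} has computed them on $\Set$, and McDermott, Rivas and Uustalu~\cite{MRU} have given existence results and coalgebraic characterizations over monoidal categories.

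We show that linearity can remove all three imperfections. This is the opposite of what happens in algebra, where Sweedler's construction is needed because the linear dual of an algebra need not be a coalgebra. Our contributions are as follows.
\begin{enumerate}[label=(\roman*)]
\item We identify a class of \emph{linear settings} in which the dual turns products into coproducts. On pointed sets and vector spaces, it preserves composition of all accessible strong functors (Section~\ref{sec:ff}).
\item In every linear setting, $T^\bullet=T^\circ$ for every monad presented by operations and equations whose arities are sets, finite or infinite. On pointed sets, the Sweedler duals are exactly the comonads carried by coherence spaces (Section~\ref{sec:mc}).
\item On vector spaces and pointed cpos, we show that cofree comonads dualize to free monads. For a free effect, every polymorphic way of consuming machine behaviors therefore comes from exactly one computation (Section~\ref{sec:back}).
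\item Session duality agrees with the dual of functors for all recursive session types on vector spaces, and for those with flat input types on pointed cpos (Section~\ref{sec:session}).
\item Among connected finitary algebraic linear settings, only pointed sets and vector spaces satisfy $T^\bullet=T^\circ$ for all accessible strong monads. Only vector spaces also validate the full duality of session types (Section~\ref{sec:converse}).
\end{enumerate}

We use ends, the enriched Yoneda lemma and standard facts about locally presentable categories and accessible functors~\cite{AR} without further comment.

\section{Linear functor-functor interaction}\label{sec:ff}

\subsection{Linear settings}

Let $(\V,I,\otimes,\lo)$ be a locally presentable symmetric monoidal closed category with a zero object. A \emph{point} of $C$ is a map $I\to C$. We write $S\cdot C$ for the coproduct of $S$ copies of $C$. The zero maps provide projections $p_i:\coprod_i C_i\to C_i$ and hence a comparison
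\[
\textstyle \jj:\coprod_i C_i\to\prod_i C_i .
\]
A family of points $c_i$ of $C_i$ is \emph{summable} if it is the image of a point under $\jj$. Applying maps $C_i\to C'_i$ preserves summability.

\begin{definition}
The category $\V$ is a \emph{linear setting} if its maps are determined by their action on points and the following conditions hold.
\begin{enumerate}[label=(L\arabic*),leftmargin=*]
\item Each $\jj$ is monic. A map into $\prod_i C_i$ factors through $\jj$ if it sends all points to summable families.
\item Let each $C_i$ be the limit of a nonempty small diagram. A family $(c_i)$ is summable if $(e_ic_i)$ is summable for every choice of limit projections $e_i$.
\item A family of points $f_i$ of $B_i\lo C_i$ is summable if $(f_ib_i)$ is summable for every choice of points $b_i$ of $B_i$.
\end{enumerate}
\end{definition}

\begin{example}
The category $\Set_*$ of pointed sets and the category $\Cppo$ of pointed $\omega$-cpos with strict continuous maps are linear settings under the smash product. A family is summable when at most one member is nonzero.

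So is the category $\Mod_k$ of modules over a commutative semiring $k$, where a family is summable when finitely many members are nonzero. We write $\Vect_k$ when $k$ is a field.

In these cases $\jj$ is the inclusion of a substructure, which gives (L1). Conditions (L2) and (L3) hold because a nonzero point stays nonzero under some projection or evaluation.
\end{example}

\begin{example}
Banach spaces and contractions form a linear setting under the projective tensor product. Points are elements of the unit ball, $\jj$ is the inclusion of the $\ell^1$-sum in the $\ell^\infty$-sum, and summability means $\sum_i\|c_i\|\le1$. This gives (L1). The norms of limits and of spaces of operators are suprema, and a sum of independent suprema is the supremum of the sums. This gives (L2) and (L3).
\end{example}

From now on, $\V$ is a linear setting. A functor $\V^n\to\V$ is \emph{linear} if it is accessible and $\V$-enriched (equivalently, strong). A monad or comonad is linear if its functor is. Linear functors preserve zero maps. Since points detect equality of maps, natural transformations between linear functors are enriched, and enriched ends agree with ordinary ends. Linear functors are closed under composition and under small pointwise limits and colimits.

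For linear $H:\V^n\times\V\to\V$, the functors $\mu Z.\,H(-,Z)$ and $\nu Z.\,H(-,Z)$ exist and are linear. The first is the colimit of the initial chain. The second has a strength by corecursion. It is accessible because it gives the right adjoint of the projection to $\V^n$ from the locally presentable category of triples $(X,Z,Z\to H(X,Z))$. In particular, a linear endofunctor $F$ has a linear free monad and a linear cofree comonad,
\[
F^*X=\mu Z.\,X+FZ,\qquad F^\dagger X=\nu Z.\,X\times FZ,
\]
with universal maps $\ins:F\to F^*$ and $\pr:F^\dagger\to F$.

\subsection{Interaction laws and the dual}

We take the definitions of~\cite{KRU} with $\otimes$ in place of $\times$. An \emph{interaction law} of $F$ and $G$ is a natural family $FX\otimes GY\to X\otimes Y$. The \emph{dual} of a linear functor $F$ is
\[
\textstyle F^\circ Y=\int_X FX\lo(Y\otimes X),
\]
with evaluation $\ev:F^\circ Y\otimes FX\to Y\otimes X$. Its points are the natural transformations $F\to Y\otimes-$. Since $F$ is accessible, the end can be taken over the $\kappa$-presentable objects for a large enough regular $\kappa$. So $F^\circ$ exists and is linear.

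Interaction laws of linear $F$ and $G$ correspond both to maps $G\to F^\circ$ and to maps $F\to G^\circ$. The identity of $F^\circ$ thus gives a natural \emph{unit} $F\to F^{\circ\circ}$. The dual is lax monoidal, with
\[
\ee:\Id\to\Id^\circ,\qquad \mm_{F,G}:F^\circ G^\circ\to(FG)^\circ .
\]
Here $\ee$ transposes the identity, and $\mm_{F,G}$ transposes the double evaluation
\[
F^\circ G^\circ Y\otimes FGX\to G^\circ Y\otimes GX\to Y\otimes X .
\]

\subsection{Duals of colimits and products}

The end formula and the Yoneda lemma give
\begin{equation}\label{eq:basic}
(\colim_i F_i)^\circ\cong\lim\nolimits_i F_i^\circ,\quad
(B\otimes F)^\circ\cong B\lo F^\circ,\quad
(A\lo-)^\circ\cong-\otimes A .
\end{equation}
Taking $A=I$ shows that $\ee$ is invertible. The next theorem is where linear settings differ from $\Set$.

\begin{theorem}\label{thm:prod}
For a small family of linear functors $G_i$, the duals of the product projections give an isomorphism $\tau:\coprod_iG_i^\circ\to(\prod_iG_i)^\circ$.
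\end{theorem}
\begin{proof}
Put $G=\prod_iG_i$ and fix $Y$. Let $\sigma_i:G_i\to G$ be the identity in coordinate $i$ and zero elsewhere. Define $\rho=\langle\sigma_i^\circ\rangle_i:G^\circ Y\to\prod_iG_i^\circ Y$. Then $\rho\tau=\jj$.

Let $\phi$ be a point of $G^\circ Y$, and write $\rho\phi=(\phi_i)$. Choose objects $X_i$ and points $g_i$ of $G_iX_i$. Put $X=\coprod_iX_i$ and consider the point $\hat g=(G_i(\inj_i)\,g_i)_i$ of $GX$. Since the $G_i$ preserve zero maps, $G(p_i)\hat g=\sigma_ig_i$. By naturality, the point $\phi_X\hat g$ of $Y\otimes X\cong\coprod_iY\otimes X_i$ satisfies
\begin{equation}\label{eq:generic}
\jj(\phi_X\hat g)=\big((\phi_i)_{X_i}\,g_i\big)_i .
\end{equation}
So the right side is summable for all $X_i$ and $g_i$. By (L3) and then (L2), the family $(\phi_i)$ is summable. By (L1), $\rho=\jj\rho'$ for some $\rho'$, and $\rho'\tau=\id$.

Now let all $X_i$ be one object $X'$. The codiagonal $\nabla:X\to X'$ sends $\hat g$ to $(g_i)$, so $\phi_{X'}((g_i)_i)=(Y\otimes\nabla)(\phi_X\hat g)$. By~\eqref{eq:generic} and (L1), this is determined by $\rho\phi$. Hence $\rho$ is injective on points and therefore monic. From $\rho\tau\rho'=\jj\rho'=\rho$ we get $\tau\rho'=\id$.
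\qed\end{proof}

\subsection{Duals of composites and initial algebras}

Call a linear functor $F$ \emph{tame} if $\mm_{F,G}$ is invertible for every linear $G$.

\begin{proposition}\label{prop:tame}
The identity is tame. Tame functors are closed under composition, small colimits, small products and $F\mapsto B\otimes F$.
\end{proposition}
\begin{proof}
The identity is tame by the unit law of $(\ee,\mm)$. For composition, use the associativity law
\[
\mm_{FF',G}\circ(\mm_{F,F'}G^\circ)=\mm_{F,F'G}\circ(F^\circ\mm_{F',G}).
\]
For fixed $G$, the map $\mm_{F,G}$ is natural in $F$. Its domain and codomain both send colimits to limits by~\eqref{eq:basic}, and products to coproducts by Theorem~\ref{thm:prod}. Finally, \eqref{eq:basic} identifies $\mm_{B\otimes F,G}$ with $B\lo\mm_{F,G}$.
\qed\end{proof}

\begin{theorem}\label{thm:all}
On $\Set_*$ and $\Vect_k$, every linear functor is tame. The dual is therefore strong monoidal.
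\end{theorem}
\begin{proof}
A linear $F$ is the coend $\int^A FA\otimes(A\lo-)$, taken over the $\kappa$-presentable $A$ for a large enough $\kappa$. In both categories every $A$ has the form $S\cdot I$, so $A\lo-$ is a product of identities. Apply Proposition~\ref{prop:tame}.
\qed\end{proof}

\begin{lemma}\label{lem:mu}
Let $H:\V\times\V\to\V$ be linear, and put $\Phi G=H(-,G-)$ and $M=\mu Z.\,H(-,Z)$. Fix $Y$. Suppose that $\Psi$ is an endofunctor of $\V$ with $(\Phi G)^\circ Y\cong\Psi(G^\circ Y)$, naturally in linear $G$. Then the dual of $\Phi M\to M$ makes $M^\circ Y$ a final $\Psi$-coalgebra.
\end{lemma}
\begin{proof}
The functor $(-)^\circ Y$ sends colimits to limits. By the hypothesis, it therefore sends the initial chain of $\Phi$ to the final chain of $\Psi$. The initial chain converges to $M$ at any regular $\kappa$ for which $H$ preserves $\kappa$-filtered colimits. So the final chain converges to $M^\circ Y$.
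\qed\end{proof}

\section{Linear monad-comonad interaction}\label{sec:mc}

\subsection{The Sweedler dual of a tame monad}

Let $(T,\eta,\mu)$ be a linear monad and $(D,\eps,\delta)$ any comonad. In transposed form~\cite[Section~3.4]{KRU}, a \emph{monad-comonad interaction law} is a natural transformation $\psi:D\to T^\circ$ such that
\begin{equation}\label{eq:law}
\eta^\circ\circ\psi=\ee\circ\eps,\qquad
\mu^\circ\circ\psi=\mm_{T,T}\circ\psi\psi\circ\delta .
\end{equation}
If $D$ is linear, then $D^\circ$ is a monad with unit $\eps^\circ\ee$ and multiplication $\delta^\circ\mm$. In that case~\eqref{eq:law} says that the other transpose $T\to D^\circ$ is a monad map.

The \emph{Sweedler dual} is a comonad $T^\bullet$ with a law $\iota:T^\bullet\to T^\circ$ through which every law factors by a unique comonad map. We write $T^\bullet=T^\circ$ when it exists and $\iota$ is invertible.

For linear $F$ and $D$, laws of $F^*$ with $D$ are monad maps $F^*\to D^\circ$, and so amount to natural transformations $D\to F^\circ$. As in~\cite[Section~6.3]{KRU}, this gives
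\begin{equation}\label{eq:free}
(F^*)^\bullet\cong(F^\circ)^\dagger,\qquad \pr=\ins^\circ\circ\iota,
\end{equation}
whenever $(F^*)^\bullet$ exists and is linear.

\begin{theorem}\label{thm:sweedler}
If $T$ is tame, then $T^\bullet=T^\circ$, with counit $\ee^{-1}\eta^\circ$ and comultiplication $\mm_{T,T}^{-1}\,\mu^\circ$. This applies to every linear monad on $\Set_*$ or $\Vect_k$.
\end{theorem}
\begin{proof}
The tame functors form a monoidal category on which the dual is strong monoidal. So these maps make $T^\circ$ a comonad. Equations~\eqref{eq:law} now say exactly that $\psi$ is a comonad map. The last claim follows from Theorem~\ref{thm:all}.
\qed\end{proof}

\subsection{Monads presented by operations and equations}

A \emph{discrete signature} is a functor $X\mapsto\coprod_\sigma B_\sigma\otimes X^{S_\sigma}$. The parameters $B_\sigma$ are arbitrary objects and the arities $S_\sigma$ are arbitrary sets. Discrete signatures are tame by Proposition~\ref{prop:tame}.

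A \emph{presentation} consists of linear functors $\Sigma$ and $E$ with two natural transformations $E\rightrightarrows\Sigma^*$. A \emph{model} is a $\Sigma$-algebra $A$ for which the two maps $EA\rightrightarrows\Sigma^*A\to A$ agree. The monad presented is the monad of free models. Every ordinary equational theory, including an infinitary one, gives a presentation by discrete signatures.

\begin{theorem}\label{thm:effects}
In any linear setting, a monad $T$ presented by tame $\Sigma$ and $E$ is tame. In particular, $T^\bullet=T^\circ$ for every monad presented by discrete signatures.
\end{theorem}
\begin{proof}
We construct free models in the manner of~\cite{Kel,FH}, using only operations that preserve tameness. Choose a regular $\kappa$ such that $\Sigma$ and $E$ preserve $\kappa$-filtered colimits. In this proof an \emph{algebra} is a linear functor $A$ with a map $\Sigma A\to A$. All constructions and universal properties are pointwise.

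Take a small family of algebras $(A_i,a_i)$, a linear functor $C$ and maps $q_i:A_i\to C$. To a functor $C'$ under $C$, assign the pushout of
\[
\textstyle C\longleftarrow\coprod_i\Sigma A_i\longrightarrow\Sigma C' .
\]
The left leg is $[q_ia_i]_i$, and the right leg applies $\Sigma$ to $A_i\to C\to C'$. This defines an endofunctor on functors under $C$ that preserves $\kappa$-filtered colimits. Its initial chain starts at $C$ and converges at stage $\kappa$ to some $\bar C$. By the universal property of the pushout, $\bar C$ is the universal algebra under $C$ for which all $A_i\to\bar C$ are algebra maps. If $C$ and the $A_i$ are tame, then so is $\bar C$, by Proposition~\ref{prop:tame}.

We use three instances of this construction. The empty family with $C=\Id$ gives $\Sigma^*$. A diagram of algebras, with $C$ the colimit of the underlying functors, gives its colimit as an algebra. One algebra $A$, with $C$ the coequalizer of $EA\rightrightarrows A$, gives the universal algebra map $A\to A^+$ that coequalizes this pair.

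Put $A^0=\Sigma^*$ and $A^{\beta+1}=(A^\beta)^+$, and take colimits of algebras at limit ordinals. Every $A^\beta$ is tame. An algebra map from $A^\beta X$ to a model coequalizes $EA^\beta X\rightrightarrows A^\beta X$, so it extends uniquely along the chain. The colimit at $\kappa$ is computed on underlying functors and is preserved by $E$. Hence $A^\kappa X$ is a model, and it is the free one. Thus $T\cong A^\kappa$ is tame.
\qed\end{proof}

\begin{example}
On $\Set$, the update monad $A\Rightarrow(B\times X)$ has dual $(A\Rightarrow B)\Rightarrow(A\times Y)$ and Sweedler dual $A\times(B\Rightarrow Y)$~\cite{KRU}. Its linear counterpart $TX=(B\cdot X)^A$ is tame, and Theorem~\ref{thm:prod} gives $T^\bullet Y=T^\circ Y\cong A\cdot Y^B$ directly.
\end{example}

\begin{example}
On $\Vect_k$, a binary operation has the form $x*y=lx+ry$. It is associative when $l$ and $r$ are commuting idempotents. So the theory of semigroups presents $\Lambda\otimes-$ with $\Lambda=k[l,r]/(l^2-l,r^2-r)$, and the Sweedler dual is $\Lambda\lo Y\cong Y^4$. Adding commutativity imposes $l=r$ and gives $Y^2$. On $\Set$, commutativity forces the Sweedler dual to be empty~\cite{KRU}.
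\end{example}

\subsection{Stateful and residual running}

A \emph{runner} of $T$ on an object $Z$ is a monad map from $T$ to the state monad $Z\lo(-\otimes Z)$. Its transpose is a map $\gamma:Z\to T^\circ Z$ with $\eta^\circ\gamma=\ee$ and $\mu^\circ\gamma=\mm\circ T^\circ\gamma\circ\gamma$. For tame $T$, these are the coalgebra laws. So $T^\circ Y$ is the cofree runner on $Y$.

This also describes residual running on $\Set$. For monads $T_0$ and $R$ on $\Set$, an \emph{$R$-residual runner} of $T_0$ on a set $Y$ is a monad map from $T_0$ to $Y\Rightarrow R(-\times Y)$.

\begin{corollary}
Let $R$ be the maybe monad or the free $k$-module monad for a commutative semiring $k$, and let $\V$ be its category of algebras. Let an equational theory present $T_0$ on $\Set$ and $T$ on $\V$. Then $R$-residual runners of $T_0$ on $Y$ are in bijection with coalgebra structures of the comonad $T^\circ$ on $RY$.
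\end{corollary}
\begin{proof}
By the presentation and the Yoneda lemma, a runner of $T$ on $Z$ is a family of maps $Z\to S_\sigma\cdot Z$ satisfying the equations, that is, a comodel in $\V$. In the same way, a residual runner is a comodel in the Kleisli category of $R$. The embedding $Y\mapsto RY$ of the Kleisli category in $\V$ is full and faithful and preserves coproducts. Now use Theorem~\ref{thm:effects}.
\qed\end{proof}

\subsection{Sweedler duals on pointed sets}

A \emph{coherence space}~\cite{Gir} is an undirected graph $C$ without loops, and $C^\perp$ is its complement. On $\Set_*$, let $F_CX\subseteq X^C$ consist of the functions whose support is a clique. Composition of these functors is the lexicographic product of graphs, which is Retor\'e's connective ``before''~\cite{Ret}.

\begin{theorem}\label{thm:coh}
On $\Set_*$, the dual of every linear functor has the form $F_C$, and $F_C^\circ\cong F_{C^\perp}$. A comonad is the Sweedler dual of a linear monad if and only if its functor is isomorphic to some $F_C$.
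\end{theorem}
\begin{proof}
Here $I=\{0,1\}$. For $\xi\in FX$ and $U\subseteq X\setminus\{0\}$, write $\xi_U=F(\chi_U)\xi\in FI$, where $\chi_U$ is the characteristic map. Write $\xi_x$ for $\xi_{\{x\}}$. If $\phi\in F^\circ Y$, then by naturality $f=\phi_I$ satisfies the following condition.
\begin{itemize}
\item[$(*)$] For each $\xi$, at most one $x$ has $f(\xi_x)\ne0$. The value $f(\xi_U)$ is $f(\xi_x)$ if $U$ contains such an $x$, and is $0$ otherwise.
\end{itemize}
Conversely, a pointed map $f:FI\to Y$ satisfying $(*)$ comes from a unique $\phi$. It sends $\xi$ to $f(\xi_x)\otimes x$ for that $x$, or to $0$ if there is none.

Call $s\subseteq FI\setminus\{0\}$ \emph{admissible} if $\chi_s$ satisfies $(*)$. Make such an $s$ a graph by joining $\xi_x\in s$ to $\xi_U$ whenever $x\in U$. Then $f$ satisfies $(*)$ exactly when its support is admissible and $f$ is constant on the components of the support. In particular, any union of components of an admissible set is admissible.

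Let $C$ consist of the nonempty connected admissible sets, two of them being adjacent if they are disjoint and their union is admissible. The components of an admissible set form a clique. The union of a clique is admissible, since a failure of $(*)$ would show in at most two members. Its components are the members of the clique, since each edge from $\xi_x$ stays in the member containing $\xi_x$. Recording the value of $f$ on each component therefore gives a natural bijection $F^\circ Y\cong F_CY$.

Next let $C$ be arbitrary. For $\phi\in F_C^\circ Y$, put $y_a=\phi_I(\chi_{\{a\}})$. Each clique $c$ gives an element $\xi\in F_C(c\cdot I)$ with $\xi_a=\chi_{\{a\}}$ for $a\in c$, and every element of any $F_CX$ is an image of such a $\xi$. By $(*)$, the function $y$ lies in $F_{C^\perp}Y$ and determines $\phi$. Conversely, any $y\in F_{C^\perp}Y$ acts on $x\in F_CX$ by returning $y_a\otimes x_a$ at the common point $a$ of their supports, or $0$ if there is none. So $F_C^\circ\cong F_{C^\perp}$. This pairing is symmetric, so the unit of $F_C$ is invertible.

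By Theorem~\ref{thm:sweedler}, Sweedler duals of linear monads have the stated form. If a comonad $D$ has this form, its unit $D\to D^{\circ\circ}=(D^\circ)^\bullet$ is an invertible comonad map.
\qed\end{proof}

\section{Recovering computations from machines}\label{sec:back}

On $\Set$, the Sweedler dual of the binary input monad is the stream comonad $2^\omega\times Y^\omega$. Its dual $(\omega\times X)^{2^\omega}$ contains many elements that no program denotes. We show that this excess disappears on $\Vect_k$ and $\Cppo$.

For $\Cppo$ we use \emph{algebraic compactness}~\cite{SP,Fre}: a locally continuous endofunctor has an initial algebra whose inverse is a final coalgebra. Enriched endofunctors are locally continuous, as are the functors obtained by fixing some arguments of a linear functor. For $\Vect_k$, initial algebras and final coalgebras differ, and we have to prove well-foundedness.

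\begin{theorem}\label{thm:cofree}
Let $F$ be a linear functor on $\Vect_k$ or a tame functor on $\Cppo$. The monad map $(F^\circ)^*\to(F^\dagger)^\circ$ extending $\pr^\circ$ is an isomorphism.
\end{theorem}
\begin{proof}
Write $D=F^\dagger$, with final coalgebra structure $\langle\eps,c\rangle:D\cong\Id\times FD$, where $c=\pr D\circ\delta$. Fix $Y$ and put $N=D^\circ Y$. By Theorem~\ref{thm:prod} and tameness of $F$, the map
\[
\alpha=[\eps^\circ\ee,\ c^\circ\mm_{F,D}]:Y+F^\circ N\to N
\]
is invertible. The component at $Y$ of the monad map in the statement is the unique algebra map $h:(F^\circ)^*Y\to(N,\alpha)$. We must show that $\alpha$ is initial.

On $\Cppo$, algebraic compactness makes $\langle\eps,c\rangle^{-1}$ an initial algebra. By Lemma~\ref{lem:mu}, $\alpha^{-1}$ is a final coalgebra. So $\alpha$ is initial, again by compactness.

Now let $\V=\Vect_k$. All monos split, so $F^\circ$ preserves them. Induction along the initial chain shows that $h$ is injective. Let $N_0$ be its image, which is a subalgebra of $N$. We prove $N_0=N$ in three steps.

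\emph{Step 1: an element outside $N_0$ has a successor outside $N_0$.}
For $a\in Fk$ and $d\in DX$, regard $d$ as a map $k\to DX$ and define $a\cdot d\in DX$ by
\[
\eps(a\cdot d)=0,\qquad c(a\cdot d)=F(d)\,a .
\]
This is linear in $d$ and natural in $X$. Write $\phi\in N$ as $\alpha(y,\psi)$ with $\psi:F\to N\otimes-$. Then
$\phi_X(d)=y\otimes\eps d+\ev(\psi_{DX}(cd))$.
Naturality of $\psi$ gives $\psi_{DX}(F(d)a)=\psi_k(a)\otimes d$, and so
\begin{equation}\label{eq:shift}
\phi_X(a\cdot d)=(\psi_ka)_X(d).
\end{equation}

Suppose $\phi\notin N_0$. Then $\psi\notin F^\circ N_0$, so $\psi_X\xi\notin N_0\otimes X$ for some $X$ and $\xi\in FX$. Some functional $\lambda:X\to k$ sends this element outside $N_0$. For $a=F(\lambda)\xi$ we then have $\psi_ka\notin N_0$.

If $N_0\ne N$, we can repeat this to obtain $\phi_n\in N\setminus N_0$ and $a_n\in Fk$ such that, by~\eqref{eq:shift},
\begin{equation}\label{eq:branch}
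\phi_{n+1}(d)=\phi_n(a_n\cdot d)\qquad(n\ge0).
\end{equation}
Each $\phi_n$ is nonzero. Using a functional again, choose $d_n\in Dk$ with $\phi_n(d_n)\ne0$.

\emph{Step 2: for any $b_n\in DX$, the system $w_n=b_n+a_n\cdot w_{n+1}$ has a unique solution in $DX$.}
Let $W$ be the direct sum of $DX$ and a space with basis $v_0,v_1,\dots$. Extend the coalgebra structure of $DX$ to $W\to X\oplus FW$ by
\[
v_n\mapsto\big(\eps b_n,\ F(\inj)(cb_n)+F(v_{n+1})\,a_n\big).
\]
By finality, a coalgebra map $W\to DX$ is the identity on $DX$. A linear map with this property is a coalgebra map exactly when the images of the $v_n$ solve the system. Finality now gives the claim. The same argument applies to every tail of the system.

\emph{Step 3: a machine that follows the whole branch.}
Let $X$ have basis $x_0,x_1,\dots$, with coordinate functionals $\lambda_i$. Solve the system for $b_n=D(x_n)\,d_n$, and fix $i$. The elements $D(\lambda_i)w_n$ for $n>i$ solve a tail system with all $b_n$ zero. By uniqueness they vanish. Hence
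\[
D(\lambda_i)\,w_0=a_0\cdot(a_1\cdot\ldots(a_{i-1}\cdot d_i)\ldots).
\]
By naturality and~\eqref{eq:branch}, $(Y\otimes\lambda_i)(\phi_0w_0)=\phi_i(d_i)\ne0$. This holds for every $i$. But an element of $Y\otimes X$ has only finitely many nonzero coordinates. So $N_0=N$.
\qed\end{proof}

\begin{corollary}\label{cor:definable}
On $\Vect_k$ or $\Cppo$, let $T$ be the free monad on $\Sigma X=\coprod_\sigma X^{S_\sigma}$, for arbitrary sets $S_\sigma$. The canonical monad map $T\to(T^\bullet)^\circ$ is an isomorphism.
\end{corollary}
\begin{proof}
Both $\Sigma$ and $\Sigma^\circ\cong\prod_\sigma S_\sigma\cdot\Id$ are tame. By Theorem~\ref{thm:effects} and~\eqref{eq:free}, $T^\bullet=T^\circ$ is cofree on $\Sigma^\circ$ with universal map $\ins^\circ$. By Theorem~\ref{thm:cofree}, $T^{\circ\circ}$ is free on $\Sigma^{\circ\circ}$ with universal map $\ins^{\circ\circ}$. Naturality of the unit identifies the monad map $T\to T^{\circ\circ}$ with the free extension of $\Sigma\to\Sigma^{\circ\circ}$. The latter is invertible, because the unit of $\Id$ is invertible and the double dual preserves products and coproducts.
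\qed\end{proof}

\section{Session types}\label{sec:session}

We extend the session types discussed in~\cite[Section~7]{KRU} with inductive and coinductive recursion:
\[
S::=\alpha\mid S+S\mid S\times S\mid A\otimes S\mid A\lo S\mid\mu\alpha.\,S\mid\nu\alpha.\,S .
\]
Here $\alpha$ is a variable and $A$ is any object of $\V$. The four connectives stand for internal choice, external choice, output and input. A type with free variables among $\alpha_1,\dots,\alpha_n$ denotes a linear functor $\sem S:\V^n\to\V$. A \emph{protocol} has a single free variable $\ret$, which marks returning.

The syntactic dual $S^\perp$ fixes variables. It exchanges $+$ with $\times$, $A\otimes-$ with $A\lo-$, and $\mu$ with $\nu$. A type has \emph{discrete inputs} if every object $A$ occurring in an input is a coproduct of copies of $I$. On $\Cppo$ these objects are the flat domains. On $\Set_*$ and $\Vect_k$ all types have discrete inputs.

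\begin{theorem}\label{thm:session}
A protocol $S$ satisfies $\sem S^\circ\cong\sem{S^\perp}$ in each of the following cases:
\begin{enumerate}[label=(\alph*)]
\item $\V$ is any linear setting, and $S$ has discrete inputs and contains no $\nu$;
\item $\V=\Cppo$ and $S$ has discrete inputs;
\item $\V=\Vect_k$ and $S$ is arbitrary.
\end{enumerate}
\end{theorem}
\begin{proof}
For linear functors $\mathbf G=(G_1,\dots,G_n)$, write $\sem S\mathbf G$ for $X\mapsto\sem S(G_1X,\dots,G_nX)$ and $\mathbf G^\circ Y$ for $(G_1^\circ Y,\dots,G_n^\circ Y)$. By induction on open types, we construct isomorphisms
\[
(\sem S\mathbf G)^\circ Y\cong\sem{S^\perp}(\mathbf G^\circ Y),
\]
natural in $\mathbf G$ and $Y$. The theorem is the case $\mathbf G=(\Id)$.

Variables are immediate. Internal choice and output follow from~\eqref{eq:basic}. External choice and discrete input follow from Theorem~\ref{thm:prod}.

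For $\mu\alpha.\,S$, apply Lemma~\ref{lem:mu} with $H(X,Z)=\sem S(\mathbf GX,Z)$ and $\Psi Z=\sem{S^\perp}(\mathbf G^\circ Y,Z)$. Its hypothesis is the induction hypothesis. The resulting isomorphism is natural by finality. This proves (a).

On $\Cppo$, algebraic compactness gives natural isomorphisms $\sem{\nu\alpha.\,S}\cong\sem{\mu\alpha.\,S}$ and $\sem{\nu\alpha.\,S^\perp}\cong\sem{\mu\alpha.\,S^\perp}$. So the case of $\nu$ reduces to that of $\mu$, which proves (b).

On $\Vect_k$, linear functors preserve finite direct sums. Hence
\[
\sem S(\mathbf GX,Z)\cong KX\oplus FZ,\quad\text{where } KX=\sem S(\mathbf GX,0),\ \ FZ=\sem S(\mathbf 0,Z).
\]
It follows that $\sem{\nu\alpha.\,S}\mathbf G\cong F^\dagger K$. By Theorems~\ref{thm:all} and~\ref{thm:cofree},
\[
(F^\dagger K)^\circ Y\cong(F^\circ)^*(K^\circ Y)=\mu Z.\,K^\circ Y\oplus F^\circ Z .
\]
The induction hypothesis at $(\mathbf G,0)$ and at $(\mathbf 0,\Id)$ gives
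\[
K^\circ Y\oplus F^\circ Z\cong\sem{S^\perp}(\mathbf G^\circ Y,0)\oplus\sem{S^\perp}(\mathbf 0,Z)\cong\sem{S^\perp}(\mathbf G^\circ Y,Z).
\]
All these isomorphisms are natural, which proves (c).
\qed\end{proof}

\begin{example}\label{ex:fail}
Case (c) fails on $\Set_*$. The protocol $\nu\alpha.\,\ret+\alpha$ denotes $\omega\cdot X$, since a state that never returns is sent to the base point. The dual functor is $Y^\omega$. The syntactic dual $\mu\alpha.\,\ret\times\alpha$ denotes the finitely supported sequences in $Y$. At $Y=I$, the first set is uncountable and the second is countable.
\end{example}

\section{When is every Sweedler dual the dual?}\label{sec:converse}

Call a linear setting \emph{algebraic} if it is the category of algebras of a finitary commutative monad on $\Set$, with the tensor product that classifies bihomomorphisms. Then $I$ is free on one generator. Its elements, the \emph{scalars}, form a commutative monoid that acts on all algebras by natural endomorphisms. The setting is \emph{connected} if $0\ne1$ and there are no other idempotent scalars.

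\begin{theorem}\label{thm:class}
For a connected algebraic linear setting $\V$, the following are equivalent:
\begin{enumerate}[label=(\arabic*)]
\item $T^\bullet=T^\circ$ for every linear monad $T$;
\item every linear functor is tame;
\item $\V$ is $\Set_*$, or $\Vect_k$ for a field $k$.
\end{enumerate}
These conditions hold together with $\sem S^\circ\cong\sem{S^\perp}$ for all protocols $S$ if and only if $\V$ is some $\Vect_k$.
\end{theorem}

Theorem~\ref{thm:sweedler} gives (3)$\Rightarrow$(1). The last claim follows from the equivalence by Theorem~\ref{thm:session} and Example~\ref{ex:fail}. We now prove (1)$\Rightarrow$(2)$\Rightarrow$(3).

\subsection{From monads to functors}

\begin{lemma}
In any linear setting, (1) implies (2).
\end{lemma}
\begin{proof}
Given linear $F$ and $G$, put $H=F+G$ and $T=H^*$. Let $a=\mu\circ\ins T$, so that $[\eta,a]:\Id+HT\to T$ is invertible. Dualizing gives $T^\circ\cong\Id\times(HT)^\circ$. By (1), $T^\bullet$ is linear. So~\eqref{eq:free} gives an isomorphism $\langle\eps,c\rangle:T^\bullet\cong\Id\times H^\circ T^\bullet$ with $c=(\ins^\circ\iota)T^\bullet\circ\delta$.

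By~\eqref{eq:law}, $a^\circ\iota=\mm_{H,T}\circ H^\circ\iota\circ c$. The two isomorphisms thus identify $\iota$ with $\id\times(\mm_{H,T}\circ H^\circ\iota)$. In the presence of zero maps, factors of products and summands of coproducts are retracts. Since $\iota$ is invertible, so is $\mm_{H,T}$.

Now $F$ and $G$ are retracts of $H$. Also $\Id$ is a retract of $T$, so $H$ is a retract of $HT$ and hence of $T$. Thus $\mm_{F,G}$ is a retract of $\mm_{H,T}$ and is invertible.
\qed\end{proof}

For the rest of the section, $\V$ is connected and algebraic and satisfies (2). We use (2) for the functors $A\lo-$. It says that the map
\begin{equation}\label{eq:test}
\mm:G^\circ Y\otimes A\to(A\lo G)^\circ Y,\qquad\phi\otimes a\mapsto\big(f\mapsto\phi(fa)\big),
\end{equation}
is bijective for all $A$ and $Y$ and all linear $G$.

\subsection{Equalizers and scalars}

The next proof adapts Bergman's way of writing a kernel as an intersection of retracts~\cite{Ber}.

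\begin{lemma}\label{lem:pure}
If $K\to X$ is an equalizer, then $K\otimes A\to X\otimes A$ is injective for every $A$.
\end{lemma}
\begin{proof}
Filtered colimits preserve injections, so we may assume that $A$ is finitely presentable. Let $K$ equalize $f,g:X\to Z$. Define subalgebras of $X\times Z^\omega$ by
\[
P_n=\{(x,z)\mid z_i=fx\text{ for }i<n,\ \ z_i=gx\text{ for all but finitely many }i\}.
\]
They decrease, and their intersection is isomorphic to $K$. Each $P_n$ is a retract of $P_0$: overwrite the first $n$ entries of $z$ with $fx$.

Put $G=\colim_n(P_n\lo-)$. By~\eqref{eq:basic}, $G^\circ I\cong\lim_nP_n\cong K$. Since $A$ is finitely presentable, $A\lo G\cong\colim_n((P_n\otimes A)\lo-)$, and its dual at $I$ is $\lim_n(P_n\otimes A)$. By naturality in $G$, the map~\eqref{eq:test} is the comparison $K\otimes A\to\lim_n(P_n\otimes A)$.

This comparison is therefore injective. So are the split monos $P_n\otimes A\to P_0\otimes A$. Hence $K\otimes A\to P_0\otimes A$ is injective. It factors through $X\otimes A$, because $K\to P_0$ extends to $X$ by $x\mapsto(x,(gx)_i)$.
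\qed\end{proof}

\begin{lemma}\label{lem:scalar}
Every nonzero scalar is invertible.
\end{lemma}
\begin{proof}
Let $s$ be a scalar and let $L$ be the colimit of $I\xrightarrow{s}I\xrightarrow{s}\cdots$. The elements of $X\otimes L$ are fractions $x/s^n$. We have $x/s^n=x'/s^n$ exactly when $s^lx=s^lx'$ for some $l$.

Take $GX=\omega\cdot X$, so that $G^\circ Y=Y^\omega$. A sequence $y\in Y^\omega$ corresponds to the map $\hat y:GX\to Y\otimes X$ that is $y_i\otimes-$ on summand $i$. For $A=L$, the map~\eqref{eq:test} is
\[
\mm(y/s^n)(f)=\hat y\big(f(1/s^n)\big)\qquad(f:L\to GX).
\]
Let $r_n:GX\to GX$ be the identity on the summands $i<n$ and zero on the rest. Since operations are finitary, each element of $GX$ is fixed by some $r_n$.

\emph{Step 1: there is $N$ such that $s^{N+1}x=s^{N+1}x'$ implies $s^Nx=s^Nx'$ in all algebras.}
Otherwise, a product of counterexamples gives an algebra $Y$ and $y,y'\in Y^\omega$ with $s^{i+1}y_i=s^{i+1}y'_i$ and $s^iy_i\ne s^iy'_i$ for all $i$. Then $y/1\ne y'/1$. Given $f:L\to GX$, choose $n$ with $r_nf(1)=f(1)$, so that $f(1)=s^nr_nf(1/s^n)$. Since $s^ny_i=s^ny'_i$ for $i<n$, the maps $\hat y$ and $\hat y'$ agree on $f(1)$. So $\mm(y/1)=\mm(y'/1)$, which contradicts injectivity of $\mm$.

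\emph{Step 2: each $f:L\to GX$ satisfies $r_nf=f$ for some $n$.}
Choose $n$ with $r_nf(1)=f(1)$. For any $j$, the element $x=f(1/s^{N+j})$ satisfies $s^{N+j}x=s^{N+j}r_nx$. Applying Step 1 $j$ times gives $s^Nx=s^Nr_nx$, that is, $f(1/s^j)=r_nf(1/s^j)$. The elements $1/s^j$ generate $L$.

\emph{Step 3: $s$ is invertible or nilpotent.}
Let $y^{(n)}\in I^\omega$ have entries $s^{n-i}$ for $i<n$ and $0$ otherwise. Define
\[
\phi(f)=\widehat{y^{(n)}}\big(f(1/s^n)\big)\quad\text{for any $n$ with }r_nf=f .
\]
The value does not depend on $n$, because $y^{(n+1)}_i=s\,y^{(n)}_i$ for $i<n$. Finitely many maps $f$ admit a common $n$, so $\phi$ is a homomorphism $(L\lo GX)\to X$. It is natural in $X$.

By surjectivity, $\phi=\mm(y/s^j)$ for some $y\in I^\omega$ and some $j$. Evaluating both sides at $\inj_{j+1}:L\to GL$ gives $1/s^{j+1}=t/s^j$, where $t=y_{j+1}$. Hence $s^l=s^l\,ts$ for some $l\ge1$. It follows that $(ts)^l$ is idempotent and that $s^l=s^l(ts)^l$. By connectedness, $(ts)^l$ is $1$ or $0$. Accordingly $s$ is invertible or $s^l=0$.

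\emph{Step 4: a nilpotent $s$ is zero.}
Let $A$ be the coequalizer of $s,0:I\to I$, so that $X\otimes A$ is the coequalizer of $s,0:X\to X$. Let $K$ be the kernel of $I\to A$, which contains $s$. The map $K\otimes A\to A$ is zero, since $K\to K\otimes A$ is surjective. It is injective by Lemma~\ref{lem:pure}. So $K\otimes A=0$.

If $s^l$ vanishes on $K$ and $l\ge1$, then $s^{l-1}:K\to K$ factors through $K\otimes A$ and vanishes too. By descending induction, $K=0$. Hence $s=0$.
\qed\end{proof}

\subsection{The two cases}

\begin{proof}[of Theorem~\ref{thm:class}, (2)$\Rightarrow$(3)]
An $n$-ary operation $t$ is an element of $n\cdot I$. Call the $n$ scalars $t(0,\dots,1,\dots,0)$ its \emph{coefficients}. By (L1), they determine $t$.

\emph{Case 1: every operation has at most one nonzero coefficient.}
Then each operation is zero or a scalar multiple of a projection. By Lemma~\ref{lem:scalar}, $\V$ is the category of pointed $\Gamma$-sets, where $\Gamma$ is the group of nonzero scalars.

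In~\eqref{eq:test}, take $G=\Id+\Id$, $Y=I$, and $A=\{0,1\}$ with the trivial action. The domain is the orbit set $(I\times I)/\Gamma$. For $f:A\to X+X$, the element $f(1)$ is fixed by $\Gamma$. So $(1,1)$ and $(1,\gamma)$ have the same image under $\mm$ for every $\gamma\in\Gamma$. They lie in one orbit only if $\gamma=1$. Hence $\Gamma$ is trivial and $\V$ is $\Set_*$.

\emph{Case 2: some operation has two nonzero coefficients.}
Set its other arguments to zero and rescale using Lemma~\ref{lem:scalar}. This gives a binary operation $+$ with coefficients $(1,1)$. Comparing coefficients shows that $+$ is associative and commutative with unit $0$, and that every operation has the form $\sum_ia_ix_i$. So $\V$ is $\Mod_k$, where $k$ is the commutative semiring of scalars. If $1$ has an additive inverse, then $k$ is a field and we are done.

Suppose it has none. Since nonzero scalars are invertible, sums and products of nonzero scalars are then nonzero. This gives a surjection from $k$ to the Boolean semiring $\Bool$, which makes every join-semilattice with zero a $k$-module.

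Let $A$ be the five-element lattice with three atoms $a_1,a_2,a_3$. Let $P=\Bool^3$, and let $q:P\to A$ send the generators $u_i$ to the $a_i$. Write $M'=M\lo\Bool$. Since $q$ is the coequalizer of its kernel pair, $q':A'\to P'$ is an equalizer. By Lemma~\ref{lem:pure}, $A'\otimes A\to P'\otimes A$ is an injection of semilattices.

A homomorphism from a subsemilattice to $\Bool$ always extends: send an element to $0$ exactly when it lies below an element of the kernel. So the evaluation $A'\otimes A\to\Bool$ extends to $P'\otimes A$. Its transpose is a homomorphism $h:A\to P''\cong P$ with $\lambda qh=\lambda$ for all $\lambda\in A'$. These $\lambda$ separate points, so $qh=\id$.

The only preimage of $a_i$ under $q$ is $u_i$, so $ha_i=u_i$. But $a_1+a_2=a_1+a_3$ and $u_1+u_2\ne u_1+u_3$. This is a contradiction.
\qed\end{proof}

\section{Related work}

\paragraph{Interaction laws and comodels}
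Interaction laws, the lax monoidal structure of the dual, the Sweedler dual of a monad and formula~\eqref{eq:free} are from~\cite{KRU}, which builds on comodels~\cite{PS} and runners~\cite{Uus}. McDermott, Rivas and Uustalu~\cite{MRU} develop the general Sweedler theory, including residual monads. Garner~\cite{Gar} identifies the Sweedler duals of accessible monads on $\Set$ with presheaf comonads. Theorem~\ref{thm:coh} is a counterpart for pointed sets.

Garner, Renata and Wu~\cite{GRW} recover a monad from a localic category of behaviors. Their round trip adds computations that predict results without changing the state. In Corollary~\ref{cor:definable}, nothing is added. Libkind and Spivak~\cite{LS} study how free monads run on cofree comonads for polynomial functors on $\Set$.

\paragraph{Duality of functors}
The end formula for the dual predates interaction laws. Fuks used it on pointed spaces to exchange loop and suspension functors~\cite{Fuk}, Mityagin and Shvarts used it on Banach spaces~\cite{MS}, and Linton treated closed categories~\cite{Lin}. Kuznetsov studied pointed sets~\cite{Kuz}. We have not been able to consult these papers, and claim no priority for special cases of Theorem~\ref{thm:prod} or for the statements about functors on $\Set_*$ in Theorems~\ref{thm:all} and~\ref{thm:coh}.

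For modules, the formula gives the Auslander--Gruson--Jensen dual, which is an involution on coherent functors~\cite{Har}. Dean~\cite{Dea} extends it to a lax 2-functor on accessible additive functors. Theorem~\ref{thm:class} says when the corresponding lax structure on linear endofunctors is invertible. The relation between infinitary additive monads and their runners parallels that between contramodules and discrete modules~\cite{Pos}. Step 3 in the proof of Theorem~\ref{thm:cofree} is a diagonal argument in the tradition of Chase~\cite{Cha}, and Step 1 of Lemma~\ref{lem:scalar} is modeled on the Mittag-Leffler condition~\cite{RG}.

\paragraph{Session types and linear logic}
The exchange of least and greatest fixed points under session duality is used by Lindley and Morris~\cite{LM}. Coherence spaces~\cite{Gir}, finiteness spaces~\cite{Ehr} and the fixed point models of Ehrhard and Jafarrahmani~\cite{EJ} have an involutive negation by construction. Hefford and Wilson~\cite{HW} obtain self-dual sequential composition from the Chu construction on a duoidal category. In Theorem~\ref{thm:session}, types denote ordinary endofunctors, recursion denotes ordinary initial algebras and final coalgebras, and the duality follows from naturality.

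\section{Conclusion and future work}

In a linear setting, the cofree runner of an algebraic effect with discrete arities is computed by a single end from the monad of free models. On vector spaces, the dual preserves all composites of linear functors, exchanges free monads with cofree comonads, and agrees with session duality. Among connected algebraic linear settings, these properties characterize vector spaces.

Several questions remain. We have not computed Sweedler duals relative to an arbitrary residual monad. Corollary~\ref{cor:definable} concerns free monads, and it would be useful to know which infinitary equations preserve its conclusion. We have also left open the classification of settings that are not connected or not finitary.

\end{document}
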